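# Sharp conditions for ground state parity switching in trapped spin-orbit coupled atoms

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when the ground state of an atom with Raman spin-orbit coupling can change its symmetry in a one-dimensional trap, using the full two-component Hamiltonian. We prove that for Raman coupling $\Omega\ge4E_L$ the ground state of every symmetric single well is nondegenerate and even. This threshold is sharp. Below it, a flat-bottomed well with any rising wall switches parity infinitely often as it is widened, and for hard walls we find every switching width in closed form. A power-law trap $|x|^\alpha$ can switch if and only if $\alpha>2$. A double well can switch at every $\Omega$.

## I. Introduction

Raman lasers can couple the spin of a neutral atom to its motion [1]. A symmetric trap then need not have a symmetric ground state. Yanay and Mueller [2] studied this numerically after projecting onto the lowest band. They found that the symmetry alternates with the width of a square well, stays fixed in a harmonic trap, and can be of either kind in a double well. Here we establish which properties of the trap and of the coupling decide between these behaviors.

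We keep both spin components and take zero detuning. With lengths in units of $k_L^{-1}$ and energies in units of $E_L=\hbar^2k_L^2/2m$, the Hamiltonian is, up to a constant and a choice of spin axes,

$$H=-\nabla^2-2\lambda\sigma_3+V(x),\qquad \nabla=\partial_x-J,\quad J=-i\sigma_2,\quad \lambda=\frac{\Omega}{4E_L}>0. \tag{1}$$

This is a real operator. Its kinetic part $T(p)=p^2+1+2p\sigma_2-2\lambda\sigma_3$ has the bands

$$T_\pm(p)=\big(\sqrt{p^2+\lambda^2}\pm1\big)^2-\lambda^2. \tag{2}$$

For $\lambda<1$ the lower band has two minima, at $p=\pm q$ with $q=\sqrt{1-\lambda^2}$. For $\lambda\ge1$ it has one. When $V$ is even, $H$ commutes with $(\Pi\psi)(x)=\sigma_3\psi(-x)$. We call the ground state *even* or *odd* if it is nondegenerate with $\Pi=+1$ or $-1$. These correspond to the symmetric and antisymmetric states of Ref. [2].

Several special cases are understood. The harmonic trap is the quantum Rabi model, whose ground state Hirokawa and Hiroshima proved to be nondegenerate [3]. Bugiera, Lenzmann and Sok proved nondegeneracy for scalar operators of arbitrary order when the potential has a negative Fourier transform [4]. For hard walls the splitting is known to first order in $\lambda$, where it oscillates with the width [5, 6]. Li *et al.* derived transcendental equations for the levels of square wells [7]. We know of no earlier result covering arbitrary single wells, arbitrary walls, or the whole family of power laws.

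Section II reduces the question to the sign of one number. Section III proves our main result, that no single well switches when $\lambda\ge1$. Sections IV and V show that every flat-bottomed well switches when $\lambda<1$. Sections VI and VII treat power laws and double wells, and Sec. VIII states the limits of the analysis.

## II. Techniques

Let $V$ be even, bounded below and locally bounded on $(-R,R)$, with hard walls at $\pm R$ if $R<\infty$. We assume that the ground energy $E_0$ lies below the essential spectrum. This holds for confining traps. It also holds for nonconstant single wells of finite depth, as a wide wave packet at a band minimum shows.

We use the classical Riccati description of a linear Hamiltonian system [8]. The restriction of $H$ to $(x,R)$, with a Dirichlet condition at $x>-R$, has spectrum strictly above $E_0$. Otherwise its lowest eigenfunction, extended by zero, would be a ground state vanishing on an interval. This is impossible for a solution of an ordinary differential equation.

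For $E\le E_0$ and $c\in\mathbb R^2$, the functional

$$F_x[\psi]=\int_x^R\Big(|\nabla\psi|^2-2\lambda\,\psi^T\sigma_3\psi+(V-E)|\psi|^2\Big) \tag{3}$$

therefore has a unique minimizer with $\psi(x)=c$. The minimizers are the solutions of $H\psi=E\psi$ that have finite energy near $R$ and obey the boundary condition there. Let the columns of $\Psi$ be a basis of these solutions. Then $\Psi(x)$ is invertible at every interior point, and we take $D=\det\Psi>0$.

Integration by parts gives $\min F_x=c^TW(x)c$, where $W=-(\nabla\Psi)\Psi^{-1}$ is symmetric. The matrix $W$ is locally Lipschitz in $x$, and analytic in $E$ below the Dirichlet spectrum. It obeys

$$W'=W^2+[J,W]+2\lambda\sigma_3+E-V. \tag{4}$$

Writing $W=s-a\sigma_3+b\sigma_1$, we find

$$s'=s^2+a^2+b^2+E-V,\qquad a'=2(sa+b-\lambda),\qquad b'=2(sb-a), \tag{5}$$

together with $D'=-2sD$. The quantities $(S,A,B,C)=D\cdot(s,a,b,\det W)$ satisfy linear equations,

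$$\begin{gathered}D'=-2S,\qquad S'=(E-V)D-C,\qquad C'=2(E-V)S+4\lambda A,\\ A'=2(B-\lambda D),\qquad B'=-2A.\end{gathered} \tag{6}$$

Both $A$ and $B$ tend to zero as $x\to R$. To see this, note that $[e^{2ix}(A+iB)]'=-2\lambda De^{2ix}$ is integrable, so $|A+iB|$ has a limit. The matrix $DW=-(\nabla\Psi)\operatorname{adj}\Psi$ is integrable near $R$. For finite $R$ it remains so after division by $R-x$, by Hardy's inequality. The limit must therefore vanish, and

$$A(0)=2\lambda\int_0^RD(x)\cos2x\,dx. \tag{7}$$

Now set $E=E_0$. A state with $\Pi=+1$ is determined by a function on $(0,R)$ with $\psi_2(0)=0$, and a state with $\Pi=-1$ by one with $\psi_1(0)=0$. Hence $W_{11}(0)=s-a$ and $W_{22}(0)=s+a$ are nonnegative, and each vanishes exactly when its sector contains a ground state. It follows that

$$s(0)=|a(0)|,\qquad\text{and the ground state is }\begin{cases}\text{even}&\text{if }a(0)>0,\\ \text{doubly degenerate}&\text{if }a(0)=0,\\ \text{odd}&\text{if }a(0)<0.\end{cases} \tag{8}$$

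Equations (7) and (8) are an exact counterpart of a known first-order formula [5, 6], which we also need. The substitution $\psi\to e^{Jx}\psi$ turns $H$ into $-\partial_x^2+V-2\lambda(\sigma_3\cos2x-\sigma_1\sin2x)$. Let $\rho$ and $\gamma$ be the ground state density and the gap of $-\partial_x^2+V$. For $\lambda\ll\gamma$, the lowest odd and even energies satisfy

$$E_{\rm o}-E_{\rm e}=4\lambda\int\rho(x)\cos2x\,dx+O(\lambda^2/\gamma). \tag{9}$$

## III. Single Wells

A single well is a potential that is nondecreasing on $[0,R)$. It may be discontinuous, nonconvex, and of any depth or width.

**Result 1.** *If $\lambda\ge1$, the ground state of every symmetric single well is nondegenerate and even.*

*Proof.* Take $E=E_0$ and $0\le x<x+d<R$. Translate a minimizer of $F_{x+d}$ to the left by $d$, extending it by zero if $R$ is finite. This does not increase its energy, so $W(x)\le W(x+d)$ as matrices. With Eq. (8), this gives

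$$s'\ge|a'|\quad\text{almost everywhere},\qquad s\ge0\quad\text{on }[0,R). \tag{10}$$

Suppose that $a(0)\le0$, and recall that $A'=2D(b-\lambda)$. If $b<\lambda$ throughout $[0,R)$, then $A$ decreases strictly from a nonpositive value and cannot tend to zero. So there is a first point $x_0\ge0$ with $b(x_0)\ge\lambda$. Since $A$ does not increase on $[0,x_0]$, we have $a(x_0)\le0$. Equations (5) and (10) then give $b'(x_0)\ge0$.

Put $u=b-\lambda$ and $v=Db'$. Differentiating the last of Eqs. (5) gives

$$u'=v/D,\qquad v'=2Ds'\,u+2D(\lambda s'-a'). \tag{11}$$

Because $\lambda\ge1$, Eq. (10) makes every coefficient and the source term nonnegative. The data at $x_0$ are nonnegative too, and hence so are all Picard iterates. Thus $b\ge\lambda$ on $[x_0,R)$.

On this interval $A$ is nondecreasing and tends to zero, so $A\le0$. Then $B'=-2A\ge0$. Since $B(x_0)>0$, this contradicts $B\to0$. Hence $a(0)>0$, and Eq. (8) completes the proof. ∎

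Nondegeneracy does not require reflection symmetry. Let $V$ be nonincreasing to the left of some point and nondecreasing to its right, and suppose that $E_0$ is degenerate. The columns of $\Psi$ are then ground states. The minimization on the left gives $-W$, so the translation argument shows that $W$ is nondecreasing everywhere. Since $D$ vanishes at both ends, it has a maximum at some $x_1$, where $s=0$. The proof above, started at $x_1$, gives $a(x_1)>0$. Applied to the reflected solution $(-s,-a,b)(-x)$, it gives $a(x_1)<0$. This is a contradiction.

## IV. Infinite Square Well

We next take $V=0$ between hard walls a distance $L=2R$ apart.

**Result 2.** *For $\lambda<1$ the ground state is degenerate exactly at the widths*

$$L_n=\frac{\pi}{q}\left[\frac{n^2+1+\sqrt{(n^2-1)^2+4n^2\lambda^2}}{2}\right]^{1/2},\qquad n=2,3,\dots \tag{12}$$

*It is even for $L<L_2$, and has parity $(-1)^{n+1}$ for $L_n<L<L_{n+1}$.*

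Coincidences of levels can also be extracted from the quantization conditions of Ref. [7]. The argument below identifies exactly which of them involve the ground state.

*Proof.* Normalize $\nabla\Psi(R)=-1$. At the wall $D=S=A=B=0$ and $C=1$. With $\tau=R-x$, Eq. (6) gives

$$\begin{pmatrix}S\\A\end{pmatrix}=\frac{\sin(2\tau\sqrt N)}{2\sqrt N}\begin{pmatrix}1\\0\end{pmatrix},\qquad N=\begin{pmatrix}E&\lambda\\-\lambda&1\end{pmatrix}. \tag{13}$$

Degeneracy requires $S(0)=A(0)=0$. The vector $(1,0)^T$ is cyclic for $N$, so this means $f(N)=0$ for the entire function $f(\nu)=\sin(L\sqrt\nu)/\sqrt\nu$. The zeros $\nu_j=(j\pi/L)^2$ of $f$ are simple. Hence $N$ must have distinct eigenvalues $\nu_m,\nu_n$ with $1\le m<n$. Equivalently,

$$E=\nu_m+\nu_n-1,\qquad(1-\nu_m)(1-\nu_n)=\lambda^2. \tag{14}$$

Integrating $D'=-2S$ then gives, with $\theta=\pi\tau/L$,

$$(\nu_n-\nu_m)D=(\nu_m^{-1}-1)\sin^2m\theta-(\nu_n^{-1}-1)\sin^2n\theta. \tag{15}$$

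At the ground energy, $D>0$ for $0<\theta<\pi$. Taking $\theta=\pi/n$ forces $\nu_m<1$, and Eq. (14) then forces $\nu_n<1$. If $m\ge2$, taking $\theta=\pi/m$ gives $D\le0$. Thus $m=1$ and $L>n\pi$, and solving Eq. (14) gives Eq. (12).

Conversely, take $L=L_n$, with $E$ given by Eq. (14). Since $|\sin n\theta|\le n\sin\theta$, the right side of Eq. (15) is at least $(n^2-1)\sin^2\theta>0$. So $W$ exists throughout the well. For compactly supported $\phi$, Eq. (4) gives

$$\langle\phi,(H-E)\phi\rangle=\int|\nabla\phi+W\phi|^2\ge0.$$

Thus $E\le E_0$. Since $s(0)=a(0)=0$, both sectors attain the energy $E$, which is therefore a degenerate ground level.

The regions between the curves $L_n(\lambda)$ are connected, and $E_{\rm o}-E_{\rm e}$ is continuous and nonzero on each. Its sign can be read off as $\lambda\to0$. There $L_n\to n\pi$, and the integral in Eq. (9) equals $\sin L/[L(1-L^2/\pi^2)]$. This has the stated signs. ∎

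## V. Soft Walls

The alternation does not rely on hard walls. Let $V=0$ for $|x|\le L/2$ and $V=w(|x|-L/2)$ outside. Here $w$ is any positive nondecreasing function on $(0,R_w)$, with $0<R_w\le\infty$.

**Result 3.** *For every such wall and every $\lambda<1$ there is a constant $\theta_w$ such that, for large $L$, the parity of the ground state is the sign of*

$$\sin\!\big(\theta_w-qL+O(1/L)\big). \tag{16}$$

*The parity thus switches infinitely often if $\lambda<1$, and by Result 1 never if $\lambda\ge1$.*

We first isolate the rapidly oscillating mode of Eq. (6). For $E<1-2\lambda$, define $t\in(0,1)$ and $\omega$ by

$$t+t^{-1}=(1-E)/\lambda,\qquad\omega=2\sqrt{1-\lambda t}. \tag{17}$$

We assume $\lambda t<1$, which is automatic for $\lambda<1$. Set

$$Z=2(B-\lambda D)+t(C-ED)+i\omega(A-tS). \tag{18}$$

Using $\lambda+tE=t(1-\lambda t)$ in Eq. (6) gives

$$Z'=i\omega Z+tVD\,(i\omega-2s). \tag{19}$$

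At $E=E_0$, Eq. (8) gives $\operatorname{Im}Z(0)=\omega D(a-t|a|)|_{x=0}$. Since $t<1$, the parity is the sign of $\operatorname{Im}Z(0)$.

*Proof of Result 3.* A plane wave at the band minimum, multiplied by $\cos(\pi x/L)$ on the floor, has energy $-\lambda^2+\pi^2/L^2$. No normalizable state attains $-\lambda^2$. Thus $0<E_0+\lambda^2\le\pi^2/L^2$. At $E=-\lambda^2$ we have $t=\lambda$ and $\omega=2q$, so $\omega(E_0)L/2=qL+O(1/L)$.

Let $z(E)$ be the value of $Z/D$ at the foot of the wall. It is independent of $L$. It is real analytic on an open interval containing $(-\infty,-\lambda^2]$, because the Dirichlet spectrum of the wall region lies above $E_0$. By Eq. (19), $Z(0)$ is a positive multiple of $z(E_0)e^{-i\omega L/2}$. Unless $z$ vanishes identically,

$$z(E)=z_0(E+\lambda^2)^j\,[1+O(E+\lambda^2)]$$

for some $z_0\ne0$ and integer $j\ge0$. Equation (16) follows with $\theta_w=\arg z_0$.

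To show that $z\not\equiv0$, take $E=-\kappa^2$ with $\kappa\to\infty$. Move the origin to the foot of the wall, normalize $D(0)=1$, and fix $0<d<\frac12\min(1,R_w)$. On $[0,d]$ we have $W=\kappa+O(1)$. Indeed, Eq. (3) gives $W\ge\sqrt{\kappa^2-2\lambda}$. The upper bound follows from the trial function $\psi(x+y)=e^{Jy}c\,\sinh\kappa(d-y)/\sinh\kappa d$ on $0\le y\le d$.

Consequently $s>0$ on $[0,d]$, and $D$ is within constant factors of $e^{-2\kappa x}$. Also $t\sim\lambda/\kappa^2$, $\omega\to2$ and $Z(d)=O(e^{-2\kappa d})$. Integrating Eq. (19) gives

$$-\operatorname{Im}z=t\int_0^dwD\,(2s\sin\omega x+\omega\cos\omega x)\,dx+O(e^{-2\kappa d}). \tag{20}$$

The integrand is nonnegative because $\omega d<1$. The interval $[d/4,d/2]$ alone contributes at least a positive constant times $\kappa^{-2}e^{-\kappa d}$, which dominates the error. Hence $z\ne0$ for large $\kappa$. ∎

## VI. Harmonic and Power-Law Potentials

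The family

$$V(x)=\epsilon^2|\epsilon x|^\alpha,\qquad\alpha>0, \tag{21}$$

has width $1/\epsilon$ and interpolates between the harmonic trap and the square well. The harmonic trap turns out to be exactly the borderline case.

**Result 4.**

*(a) If $\alpha\le2$, the ground state is even for all $\epsilon$ and $\lambda$.*

*(b) If $\alpha>2$, then for every sufficiently small $\lambda$ the parity switches as $\epsilon$ varies. The same holds for $V=\epsilon^2v(\epsilon x)$, with any even confining $v\ge0$ such that $v(x)=o(x^2)$ at the origin.*

*(c) Let $\lambda<1$, and let $\alpha>2$ not be an even integer. For all sufficiently small $\epsilon$ the parity is the sign of $\sin(\pi\alpha/2)$. In particular, for $\alpha\in(2,4)\cup(6,8)\cup\cdots$, switching occurs if and only if $\lambda<1$.*

We need a standard Agmon estimate [9]. For a normalized ground state $\psi$ and a bounded real Lipschitz function $f$,

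$$\langle f\psi,(H-E_0)f\psi\rangle=\int f'^2|\psi|^2.$$

Taking $f=e^{\epsilon\min(|x|,n)}$ gives

$$\int\big(V-E_0+\min T_--\epsilon^2\big)f^2|\psi|^2\le0. \tag{22}$$

Letting $n\to\infty$ shows that $e^{\epsilon|x|}\psi\in L^2$. Its norm is bounded uniformly in $\epsilon$ if $E_0-\min T_-=O(\epsilon^2)$.

*Proof of (a).* This is the Perron–Frobenius method of Refs. [3, 4]. Work in momentum space, in a spin basis where $\sigma_2$ is diagonal and $\sigma_3$ exchanges the components. For $\tau>0$ the matrix $e^{-\tau T(p)}$ has positive entries. For $\alpha\le2$ the function $e^{-\tau|x|^\alpha}$ is the Fourier transform of a positive measure [10]. By the Trotter formula, $e^{-\tau H}$ preserves positivity.

The positive and negative parts of a real ground state therefore lie in the ground space. By Eq. (22) they are real analytic in $p$. If the positive part is nonzero, both of its components are nonzero, since $\lambda$ couples them. They are then nonzero almost everywhere, so the negative part vanishes. Every real ground state thus has a strict sign almost everywhere, and no two can be orthogonal. Since $\Pi$ preserves positivity, the ground state is even. ∎

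*Proof of (b).* As $\epsilon\to\infty$ at any fixed $\lambda$, we have $\gamma\to\infty$ and $\rho$ concentrates at the origin. By Eq. (9), narrow traps are even. Let $\phi$ be the ground state of $-\partial_x^2+v$, with energy $\kappa^2>0$ and $\phi(0)=1$. By Eq. (9) again, it suffices to show that the Fourier transform of $\phi^2$ is negative somewhere. We adapt the classical moment argument for characteristic functions.

The integral equation

$$\phi(x)=\cos\kappa x+\kappa^{-1}\int_0^x\sin\kappa(x-y)\,v(y)\phi(y)\,dy$$

shows that, near the origin,

$$0\le\phi^2(x)-\cos^2\kappa x=o(x^4). \tag{23}$$

Suppose that the transform is nonnegative. Then $\phi^2(x)=\int\cos px\,d\mu(p)$ for an absolutely continuous probability measure $\mu$. Call its moments $m_j$. The functions

$$1-\cos y,\qquad\cos y-1+\tfrac{y^2}{2},\qquad1-\tfrac{y^2}{2}+\tfrac{y^4}{24}-\cos y$$

are nonnegative. Put $y=px$, integrate against $\mu$, divide by $x^2$, $x^4$ and $x^6$ respectively, and let $x\to0$. For the first two, Fatou's lemma followed by dominated convergence gives $m_2=2\kappa^2$ and $m_4=8\kappa^4$. For the third, Fatou's lemma and the sign in Eq. (23) give $m_6\le32\kappa^6$. Therefore

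$$\int p^2(p^2-4\kappa^2)^2\,d\mu=m_6-8\kappa^2m_4+16\kappa^4m_2\le0.$$

So $\mu$ is supported on at most three points, a contradiction. ∎

*Proof of (c).* We show that the state concentrates at the two band minima, and then compute the coupling between them. Write $\beta=\epsilon^{2+\alpha}$, and let $\|\cdot\|_m$ be the Sobolev norm of order $m$ in $p$. Let $\xi(p)$ be a smooth normalized lower-band spinor. It satisfies $\xi(q)^\dagger\sigma_3\xi(q)=\lambda$. In momentum space $|x|^\alpha$ is a convolution, with off-diagonal kernel

$$-c_\alpha|p-p'|^{-1-\alpha},\qquad c_\alpha=\pi^{-1}\Gamma(1+\alpha)\sin(\pi\alpha/2). \tag{24}$$

Near its minimum, $T_-+\lambda^2\simeq q^2(p-q)^2$. Let $e_*$ be the ground energy of $h=-q^2\partial_x^2+|x|^\alpha$. Trial states $\xi(p)\hat f((p-q)/\epsilon)$ with $\hat f\in C_c^\infty$ give

$$0<E_0+\lambda^2\le\epsilon^2[e_*+o(1)]. \tag{25}$$

Let $\psi$ be any normalized ground state of definite parity $P$. Equation (22) gives $\|\hat\psi\|_m=O(\epsilon^{-m})$ for every $m\ge0$.

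*Away from the minima.* Let $\eta$ be smooth, zero near $\pm q$, and equal to one for large $|p|$. Let $\eta_1$ be another such cutoff, equal to one on a neighborhood of the support of $\eta$. We have $(T-E_0)\eta\hat\psi=-\eta\widehat{V\psi}$. On the support of $\eta$, the matrix $(T-E_0)^{-1}$ and its derivatives are bounded uniformly for small $\epsilon$. Since the kernel (24) is smooth off the diagonal,

$$\|\eta\hat\psi\|_m\lesssim\|\eta\widehat{V\psi}\|_m\lesssim\beta\big(\|\eta_1\hat\psi\|_{m+\alpha}+1\big).$$

Iterating $n$ times with nested cutoffs bounds the right side by $O(\beta+\epsilon^{2n-m})$. Taking $n$ large gives

$$\|\eta\hat\psi\|_m+\|(T-E_0)\eta\hat\psi\|_m=O(\beta). \tag{26}$$

*Comparing the two parities.* Take a smooth $\chi$ supported in $(q/2,3q/2)$ and equal to one near $q$. Put $\hat\varphi=\chi\hat\psi$ and write $\psi=\varphi+P\Pi\varphi+r$. Let $Q\ge0$ be the quadratic form of $H-E_0$. Equation (26) gives $\|r\|=O(\beta)$ and $Q[r]=O(\beta^2)$. Moreover,

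$$Q[\varphi\pm P\Pi\varphi]=2Q[\varphi]\pm2PI,\qquad I=-c_\alpha\beta\iint\frac{\hat\varphi(p)^\dagger\sigma_3\hat\varphi(p')}{(p+p')^{1+\alpha}}\,dp\,dp'. \tag{27}$$

With the upper sign this equals $Q[\psi-r]=Q[r]$. With the lower sign it is nonnegative. Since $I=O(\beta)$, we obtain

$$Q[\varphi]=O(\beta)=o(\epsilon^2),\qquad PI\le O(\beta^2). \tag{28}$$

*Evaluating $I$.* Set $g_\epsilon(k)=\epsilon^{1/2}\hat\varphi(q+\epsilon k)$, with inverse Fourier transform $\check g_\epsilon$. Then $\|g_\epsilon\|^2\to\frac12$. By Eqs. (25) and (28),

$$\epsilon^{-2}\int g_\epsilon^\dagger\,[T(q+\epsilon k)+\lambda^2]\,g_\epsilon\,dk+\int|x|^\alpha|\check g_\epsilon|^2\,dx\le\tfrac12e_*+o(1).$$

This bounds $\|kg_\epsilon\|$ and $\|g_\epsilon\|_{\alpha/2}$, so the family is precompact in both $L^2$ and $L^1$. It also makes the upper-band component $O(\epsilon)$. Every limit therefore has the form $\xi(q)\hat f$ with $\|f\|^2=\frac12$. By Fatou's lemma, $\langle f,hf\rangle\le e_*/2$. Thus $f$ is a multiple of the positive ground state of $h$, and $\int\hat f\propto f(0)\ne0$. We conclude that

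$$I=-c_\alpha\beta\epsilon\Big[\lambda(2q)^{-1-\alpha}\Big|\int\hat f\Big|^2+o(1)\Big].$$

Since $\beta=o(\epsilon)$, Eq. (28) forces $Pc_\alpha>0$. The last assertion of (c) follows from Result 1 and the fact that narrow traps are even. ∎

## VII. Double Well

The single-well hypothesis of Result 1 cannot be removed at any coupling. Consider

$$V=-g[\delta(x-\ell)+\delta(x+\ell)]. \tag{29}$$

**Result 5.** *For every $\lambda>0$ and $g>2\lambda$, the parity switches infinitely often as $\ell$ grows.*

*Proof.* Section II applies unchanged, except that $s$ jumps: $s(\ell^-)=s(\ell^+)-g$. Take the trial states $e^{J(x-\ell)}c\,e^{-g|x-\ell|/2}$ for two orthonormal vectors $c$. The Raman term cancels in their average energy, so $E_0\le-g^2/4<-\lambda^2$. This lies below the continuum. By Eq. (17), $t<\min(\lambda,1/\lambda)$, and $\omega$ is real and bounded away from zero uniformly in $\ell$.

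For $x>\ell$, Eq. (19) makes $|Z|$ constant. The solutions decay there, so $Z=0$. The jump in $s$ then gives $\operatorname{Im}Z(\ell^-)=\omega tgD(\ell)>0$.

The continuous function $\ell\,\omega(E_0(\ell))$ runs from $0$ to $\infty$, so it takes the value $n\pi$ for every $n\ge1$. At such a separation $Z(0)=(-1)^nZ(\ell^-)$, and the parity is $(-1)^n$. ∎

Narrow square wells converge to Eq. (29) in the norm resolvent sense. Bounded double wells with an odd ground state therefore exist at every $\Omega$.

## VIII. Validity of the Results

All five results concern Eq. (1), which Ref. [2] uses as the benchmark for its single-band approximation. They do not require the potential to vary slowly, and we do not claim them for the projected operator. They assume one dimension, zero detuning, no interactions, and a decoupled third hyperfine state.

One case is only partly settled. For $\alpha\in[4,6]\cup[8,10]\cup\cdots$ we have proved switching at small $\lambda$ and its absence at $\lambda\ge1$. We have not shown that switching persists at every $\lambda<1$.

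## IX. Conclusions and Outlook

An odd ground state requires either two minima in the dispersion or a potential that is not a single well. With two minima in the dispersion, a long flat floor always produces switching, and among power laws the harmonic trap marks the boundary.

These statements can be tested. At $\Omega=2E_L$, Eq. (12) puts the first two crossings of a box at $k_LL\approx7.5$ and $11.0$. In any single well with an odd ground state, raising $\Omega$ must produce a crossing before $\Omega$ reaches $4E_L$. Since $\Psi$ is invertible, the total ground state density has no zeros inside the trap. Exact nodes appear only in individual spin components, so counting them requires spin-resolved imaging.

Equation (1) also describes a Rashba nanowire in a magnetic field perpendicular to the spin-orbit axis [6, 7]. There Result 1 says that the lowest two levels of a single-well quantum dot cannot cross once the bare Zeeman splitting reaches four times the spin-orbit energy. Whether a universal threshold survives interactions remains open.
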